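\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Ds}{\mathcal D}
\newcommand{\id}{{\tt id}}
\newcommand{\inv}{{\tt inv}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Coro}[Lemma]{Corollary}
\newtheorem{Rem}{Remark}[section]

\begin{document}

\title{A short proof of the regularity of composition and inversion of Sobolev diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be $\R^n$ or a closed manifold of dimension $n$, and let $s>n/2+1$ be real. We give a short proof of the theorem of Inci, Kappeler and Topalov that composition with $H^s$-diffeomorphisms of $M$ and their inversion are $C^r$-maps at the cost of $r$ derivatives. Both statements are deduced from one linear estimate.
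\end{abstract}

\section{Introduction}

The motion of an ideal fluid is a curve of diffeomorphisms, and Arnold \cite{Arnold} recognized this curve as a geodesic. Ebin and Marsden \cite{EM} based an existence theory on this observation by working with diffeomorphisms of Sobolev class. These form a group and a Hilbert manifold, but not a Lie group. Indeed, the variation of $u\circ\varphi$ with respect to $\varphi$ in a direction $h$ is $(du\circ\varphi)\,h$, which has one derivative less than $u$. In place of smoothness there is a rule of exchange: each additional derivative of $u$ gives one derivative of the composition map. Inci, Kappeler and Topalov \cite{IKT} proved this rule, and its counterpart for inversion, in detail. The purpose of this note is to give a simpler proof of their two theorems.

\medskip

We begin with Euclidean space. Write $\Diff^1_+(M)$ for the group of $C^1$-diffeomorphisms of an oriented manifold $M$ which preserve the orientation. For real $s>n/2+1$ put
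\[
\Ds^s(\R^n):=\{\varphi\in\Diff^1_+(\R^n)\,|\,\varphi-\id\in H^s(\R^n,\R^n)\}.
\]
The map $\varphi\mapsto\varphi-\id$ identifies this set with an open subset of $H^s(\R^n,\R^n)$.

\begin{Th}\label{thm1}
Let $s>n/2+1$ be real and let $r\ge0$ be an integer. Then the maps
\begin{align*}
\mu&:H^{s+r}(\R^n,\R^d)\times\Ds^s(\R^n)\to H^s(\R^n,\R^d),&(u,\varphi)&\mapsto u\circ\varphi,\\
\inv&:\Ds^{s+r}(\R^n)\to\Ds^s(\R^n),&\varphi&\mapsto\varphi^{-1}
\end{align*}
are well defined and of class $C^r$.
\end{Th}

Next let $M$ be a closed oriented manifold of dimension $n$ and $N$ a $C^\infty$-manifold. For $s>n/2$, the set $H^s(M,N)$ consists of the continuous maps which, near each point, are of class $H^s$ in suitable charts. It carries its usual differentiable structure \cite{EM}. A chart at $f$ is given by $V\mapsto\exp_fV$, where $V$ runs through the small $H^s$ vector fields along $f$ and $\exp$ belongs to a Riemannian metric on $N$. (This is the structure of \cite{IKT}, where a second construction of it is given.) For $s>n/2+1$ the set
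\[
\Ds^s(M):=\Diff^1_+(M)\cap H^s(M,M)
\]
is open in $H^s(M,M)$.

\begin{Th}\label{thm2}
Let $M$ and $N$ be as above, let $s>n/2+1$ be real, and let $r\ge0$ be an integer. Then the maps
\begin{itemize}
\item[(i)] $\mu:H^{s+r}(M,N)\times\Ds^s(M)\to H^s(M,N),\quad(f,\varphi)\mapsto f\circ\varphi$,
\item[(ii)] $\inv:\Ds^{s+r}(M)\to\Ds^s(M),\quad\varphi\mapsto\varphi^{-1}$
\end{itemize}
are well defined and of class $C^r$.
\end{Th}

We derive both theorems from the estimate
\begin{equation}\label{main}
\|u\circ\varphi\|_t+\|u\circ\varphi^{-1}\|_t\le C\|u\|_t,\qquad0\le t\le s,
\end{equation}
where $\|\cdot\|_t$ is the $H^t$-norm and $C$ is locally uniform in $\varphi\in\Ds^s(M)$. Three observations keep the proof short.

First, the two terms in \eqref{main} are bounded by the same induction, before anything is known about the Sobolev regularity of $\varphi^{-1}$. The identities
\[
\varphi^{-1}-\id=(\id-\varphi)\circ\varphi^{-1},\qquad
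\varphi^{-1}-\varphi_\bullet^{-1}=(\id-\varphi_\bullet^{-1}\circ\varphi)\circ\varphi^{-1}
\]
then give the regularity of the inverse and the continuity of inversion. No higher derivative of $\varphi^{-1}$ is computed, and $\varphi$ is never approximated.

Second, for composition operators a bound already implies continuity and all the differentiability claimed (Proposition \ref{prop:soft}). This one statement replaces the separate proof of continuity, the Taylor expansions, and the converse of Taylor's theorem. It also gives the smoothness of left composition with a smooth map.

Third, if $M$ is embedded in a Euclidean space and functions are differentiated tangentially, the chain rule looks exactly as on $\R^n$. Hence one argument covers $\R^n$ and closed manifolds, for integer and fractional $s$ alike. Adapted covers, Sobolev spaces on Lipschitz domains, and their extension operators are not needed.

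\begin{Rem}
Theorems \ref{thm1} and \ref{thm2} are Theorems 1.1 and 1.2 of \cite{IKT}, together with their extension to real $s$ in Appendix B of that work, to which we also refer for the earlier literature. The regularity of the inverse on a compact manifold goes back to Ebin \cite{Ebin}. A recent proof of it and of the continuity of inversion, which works in charts with the higher derivatives of the inverse, is in \cite[Lemma 27.5.1]{VSD}. There, as below, matrix inversion is cut off to a globally smooth function.
\end{Rem}

\begin{Rem}
We use no result of \cite{IKT}, but we keep three of its ideas: the induction which bounds the first term in \eqref{main}, the Lipschitz estimate \eqref{lip} (cf.\ also \cite[Lemma 2.2]{BV}), and the use of the implicit function theorem for inversion when $r\ge1$. In \cite{IKT} the Lipschitz estimate is obtained after the continuity of composition; here the order is reversed. Lemmas \ref{lem:product} and \ref{lem:super} are classical, see \cite{RS}, and are proved here for completeness. Embedding the target $N$ in a Euclidean space is a standard device, used e.g.\ in \cite{Bruveris}.
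\end{Rem}

Related arguments occur for other classes of maps. Density and loss of derivatives are used to differentiate composition operators in \cite{Lanza} and, for H\"older spaces, in \cite{LO}. Composition and inversion of bi-Lipschitz maps are studied in \cite{CHK} for $W^{m,p}$ and in \cite{Prats} for H\"older and Triebel--Lizorkin spaces. The latter paper also starts from the first-order formula for the derivative of the inverse.

\section{Composition in Sobolev spaces}\label{sec2}

From now on $M$ is either $\R^n$ or a closed manifold of dimension $n$. By Whitney's theorem we regard $M$ as a submanifold of $\R^m$, with $m=n$ in the first case. All submanifolds are embedded. The constant $C$ may change from line to line.

\subsection{Sobolev spaces $H^t(M,\R)$}

For a submanifold $Y$ of a Euclidean space, let $P_Y(y)$ be the orthogonal projection onto $T_yY$. For a $C^1$-map $u$ from $Y$ to a Euclidean space, put
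\[
Du(y):=d_yu\circ P_Y(y),
\]
and view this as a matrix with columns $D_ju(y)$. The $D_j$ are smooth vector fields which span every tangent space of $Y$. If $Y$ is the whole space, $Du$ is the Jacobian matrix. For a $C^1$-map $f:M\to Y$ the chain rule reads
\[
D(u\circ f)=(Du\circ f)\,Df.
\]
We write $P:=P_M=D\,\id$. This is the identity matrix $I$ if $M=\R^n$, and a smooth matrix function if $M$ is closed.

For real $t\ge0$ the norm of $H^t=H^t(M,\R)$ is $\|u\|_t=\|\jb{\xi}^t\hat u\|_{L^2}$ if $M=\R^n$, where $\jb{\xi}=(1+|\xi|^2)^{1/2}$. On a closed manifold it is defined by a finite atlas and a partition of unity. Functions with vector or matrix values are treated componentwise. Let $C^k_0$ be the Banach space of $C^k$-functions whose derivatives of order at most $k$ vanish at infinity; on a closed manifold $C^k_0=C^k$. We take three textbook facts for granted, see \cite[Chapter VII]{Adams} and \cite[Chapter 4]{Taylor}. They pass from $\R^n$ to closed manifolds by localization.
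\begin{itemize}
\item[(S1)] $C_c^\infty(M)$ is dense in $H^t$. For $\sigma>n/2$ and integers $k\ge0$, the space $H^{\sigma+k}$ embeds continuously into $C^k_0(M)$.
\item[(S2)] For $0<t<1$, a function $u\in L^2$ is in $H^t$ if and only if
\[
\|u\|_0^2+\iint_{M\times M}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2t}}\,dx\,dy<\infty,
\]
and this expression is equivalent to $\|u\|_t^2$.
\item[(S3)] For $t\ge1$, a function $u\in L^2$ is in $H^t$ if and only if $Du\in H^{t-1}$, and $\|u\|_0+\|Du\|_{t-1}$ is equivalent to $\|u\|_t$.
\end{itemize}
Closed balls of a Hilbert space are weakly compact, and by (S1) point evaluations are continuous on $H^\sigma$ for $\sigma>n/2$. This gives a fourth fact.
\begin{itemize}
\item[(S4)] If $\sigma>n/2$, $\|u_k\|_\sigma\le K$, and $u_k\to u$ pointwise, then $u\in H^\sigma$ and $\|u\|_\sigma\le K$.
\end{itemize}

\begin{Lemma}\label{lem:product}
If $0\le c\le\min(a,b)$ and $a+b-c>n/2$, then
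\[
\|uv\|_c\le C\|u\|_a\|v\|_b\qquad\text{for all }u\in H^a,\ v\in H^b.
\]
In particular, $H^\sigma\cdot H^t\subseteq H^t$ whenever $\sigma>n/2$ and $0\le t\le\sigma$.
\end{Lemma}

\begin{proof}
By a partition of unity we may assume $M=\R^n$. If $\jb\eta\ge\jb\zeta$, then $\jb{\eta+\zeta}^c\le2^c\jb\eta^c\le2^c\jb\eta^a\jb\zeta^{c-a}$. By symmetry, for all $\eta$ and $\zeta$,
\[
\jb{\eta+\zeta}^c\le2^c\big(\jb\eta^a\jb\zeta^{c-a}+\jb\eta^{c-b}\jb\zeta^b\big).
\]
As $\widehat{uv}$ is a constant multiple of $\hat u*\hat v$, Young's inequality gives
\[
\|uv\|_c\le C\big(\|u\|_a\|\jb\xi^{c-a}\hat v\|_{L^1}+\|\jb\xi^{c-b}\hat u\|_{L^1}\|v\|_b\big).
\]
Since $\jb\xi^{c-a-b}\in L^2$, the Cauchy--Schwarz inequality bounds the two $L^1$-norms by $C\|v\|_b$ and $C\|u\|_a$.
\end{proof}

\begin{Lemma}\label{lem:super}
For $\sigma>n/2$ there is an integer $l\ge1$ with the following property. For every $K>0$ there is $C>0$ such that
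\[
\|g\circ f-g(0)\|_\sigma\le C\|g\|_{C^l}
\]
for all $g\in C^l_0(\R^d)$ and all $f\in H^\sigma(M,\R^d)$ with $\|f\|_\sigma<K$.
\end{Lemma}

\begin{proof}
By (S1) and (S4) we may assume $f\in C_c^\infty(M,\R^d)$. Fix $0<\delta\le1$ with $\sigma-\delta>n/2$. We bound $\|g\circ f-g(0)\|_t$ for $0\le t\le\sigma$ by induction in steps of length $\delta$, with $l$ depending on $t$.

For $t<1$ the bound holds with $l=1$, by (S2) and the inequality $|g(p)-g(q)|\le C\|g\|_{C^1}|p-q|$. For $1\le t\le\sigma$ write
\[
D(g\circ f)=\sum_{j=1}^d\big(\partial_jg\circ f-\partial_jg(0)\big)Df_j+\sum_{j=1}^d\partial_jg(0)\,Df_j.
\]
Lemma \ref{lem:product} with $(a,b,c)=(t-\delta,\sigma-1,t-1)$ yields
\[
\|D(g\circ f)\|_{t-1}\le CK\sum_{j=1}^d\big(\|\partial_jg\circ f-\partial_jg(0)\|_{t-\delta}+|\partial_jg(0)|\big).
\]
Apply the induction hypothesis to $\partial_jg$ and use (S3). This proves the bound for $t$, with $l$ increased by one.
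\end{proof}

\subsection{Regularity of bounded composition operators}

In this subsection we show that a bound for a family of composition operators implies its differentiability. The data are a real number $\sigma>n/2$, a submanifold $Y\subseteq\R^d$, and the following.
\begin{itemize}
\item Banach spaces $E_0\supseteq E_1\supseteq\cdots$ of continuous functions on $Y$, with continuous and dense inclusions, such that $E_1\subseteq C^1(Y)$ and every $D_j:E_{k+1}\to E_k$ is bounded.
\item An open subset $Z$ of a Banach space $X$ and continuous maps $f_z:M\to Y$, $z\in Z$, of the form $f_z=f_*+\gamma(z)$. Here $f_*:M\to\R^d$ is fixed and $\gamma:Z\to H^\sigma(M,\R^d)$ is smooth.
\end{itemize}
We write $L(E,F)$ for the space of bounded operators, with the operator norm.

\begin{Prop}\label{prop:soft}
Assume that $T(z)u:=u\circ f_z$ defines a locally bounded map $T:Z\to L(E_0,H^\sigma)$. Then, for every integer $r\ge0$,
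\begin{itemize}
\item[$(a_r)$] $\mu:E_r\times Z\to H^\sigma$, $(u,z)\mapsto u\circ f_z$, is of class $C^r$;
\item[$(b_r)$] $T:Z\to L(E_{r+1},H^\sigma)$ is of class $C^r$.
\end{itemize}
\end{Prop}

\begin{proof}
The claims are local, so we may assume that $Z$ is convex and that $T$ and $d\gamma$ are bounded on $Z$. For $u\in E_1$ define $G(u,z)\in L(X,H^\sigma)$ by
\begin{equation}\label{G}
G(u,z)h:=\sum_{j=1}^d\big(T(z)D_ju\big)\cdot d_z\gamma_j(h).
\end{equation}
By Lemma \ref{lem:product}, $\|G(u,z)\|\le C\|u\|_{E_1}$. Let $z,z+h\in Z$. For each $x\in M$, the curve $\tau\mapsto f_{z+\tau h}(x)$ is a smooth curve in $Y$. Hence, pointwise on $M$,
\begin{equation}\label{ftc}
T(z+h)u-T(z)u=\int_0^1G(u,z+\tau h)h\,d\tau,
\end{equation}
and at each point the integrand is continuous in $\tau$. Applying (S4) to the Riemann sums, we obtain
\begin{equation}\label{lip}
\|T(z+h)u-T(z)u\|_\sigma\le C\|u\|_{E_1}\|h\|_X.
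\end{equation}
This proves $(b_0)$. For $u,u_\bullet\in E_0$ and $v\in E_1$ it also gives
\[
\|T(z+h)u-T(z)u_\bullet\|_\sigma\le C\big(\|u-v\|_{E_0}+\|u_\bullet-v\|_{E_0}+\|v\|_{E_1}\|h\|_X\big).
\]
As $E_1$ is dense in $E_0$, $(a_0)$ follows.

Now let $r\ge1$ and assume $(a_{r-1})$ and $(b_{r-1})$. The product in \eqref{G} is a bounded bilinear operation and $d\gamma$ is smooth. So these two hypotheses imply, respectively, that
\[
G:E_r\times Z\to L(X,H^\sigma)\quad\text{and}\quad
Z\ni z\mapsto G(\cdot,z)\in L\big(X,L(E_{r+1},H^\sigma)\big)
\]
are of class $C^{r-1}$. In particular both maps are continuous. Therefore \eqref{ftc} holds with a Riemann integral in $H^\sigma$ for $u\in E_r$, and also with a Riemann integral in $L(E_{r+1},H^\sigma)$. It follows that
\[
\partial_z\mu(u,z)=G(u,z)\quad\text{and}\quad d_zT=G(\cdot,z).
\]
The second formula gives $(b_r)$. The remaining partial derivative of $\mu$ is $\partial_u\mu(u,z)=T(z)\in L(E_r,H^\sigma)$, which is of class $C^{r-1}$ by $(b_{r-1})$. Thus both partial derivatives of $\mu$ are of class $C^{r-1}$, and $(a_r)$ follows.
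\end{proof}

\begin{Coro}\label{cor:left}
Let $M$ be closed, $\sigma>n/2$, and $g\in C_c^\infty(\R^d)$. Then $f\mapsto g\circ f$ is a smooth map from $H^\sigma(M,\R^d)$ to $H^\sigma$.
\end{Coro}

\begin{proof}
Apply Proposition \ref{prop:soft} with $Y=\R^d$, $E_k=C_0^{l+k}(\R^d)$, $Z=H^\sigma(M,\R^d)$, and $f_z=z$. Its hypothesis holds by Lemma \ref{lem:super}, because the constants belong to $H^\sigma$.
\end{proof}

\section{Groups of diffeomorphisms}\label{sec3}

In this section we prove Theorems \ref{thm1} and \ref{thm2} together. Throughout, $M$ is oriented, $s>n/2+1$ is real, and $\Ds^s=\Ds^s(M)$.

\subsection{Preliminaries}

All that we need to know about manifolds of maps is contained in the next proposition. It is derived from Corollary \ref{cor:left} in Section \ref{sec4}.

\begin{Prop}\label{prop:structure}
Let $M$ be closed, $N\subseteq\R^d$ a submanifold, and $\sigma>n/2$.
\begin{itemize}
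\item[(i)] $H^\sigma(M,N)=\{f\in H^\sigma(M,\R^d)\,|\,f(M)\subseteq N\}$, with the induced topology.
\item[(ii)] The inclusion of $H^\sigma(M,N)$ into $H^\sigma(M,\R^d)$ is smooth. Its differential identifies the tangent space at $f$ with the closed subspace
\[
T_f:=\{V\in H^\sigma(M,\R^d)\,|\,V(x)\in T_{f(x)}N\text{ for all }x\in M\}.
\]
\item[(iii)] A map from a Banach manifold into $H^\sigma(M,N)$ is of class $C^r$ if it is of class $C^r$ as a map into $H^\sigma(M,\R^d)$.
\end{itemize}
\end{Prop}

Let us check the openness asserted in the introduction. If $M$ is closed, $\Diff^1_+(M)$ is open in $C^1(M,M)$ \cite[Chapter 2, \S1]{Hirsch}, so $\Ds^s$ is open in $H^s(M,M)$ by (S1). If $M=\R^n$ and $\varphi\in\Ds^s$, then $D\varphi\to I$ at infinity. Hence $(D\varphi)^{-1}$ is bounded and $\varphi^{-1}$ is Lipschitz. For $h$ small in $H^s$, the $C^1$-map $h\circ\varphi^{-1}$ is then a contraction, and $\varphi+h=(\id+h\circ\varphi^{-1})\circ\varphi$ belongs to $\Diff^1_+(\R^n)$.

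In both cases we therefore have the same description:
\[
\Ds^s=\{\varphi\in\Diff^1_+(M)\,|\,\varphi-\id\in H^s(M,\R^m)\}.
\]
The map $\varphi\mapsto\varphi-\id\in H^s(M,\R^m)$ is smooth, and a map into $\Ds^s$ is of class $C^r$ as soon as its composition with this one is. The tangent space $T_\varphi$ of $\Ds^s$ consists of the $V\in H^s(M,\R^m)$ with $V(x)\in T_{\varphi(x)}M$ for all $x$.

\subsection{The right translation and its inverse}

We now prove the estimate \eqref{main}.

\begin{Prop}\label{prop:main}
Every $\varphi_\bullet\in\Ds^s$ has a neighborhood $U$ such that, for each $0\le t\le s$, the operators $u\mapsto u\circ\varphi$ and $u\mapsto u\circ\varphi^{-1}$ are bounded on $H^t$, uniformly in $\varphi\in U$.
\end{Prop}

\begin{proof}
Put $\psi:=\varphi^{-1}$, which so far is only known to be a $C^1$-map, and
\[
A:=D\varphi,\qquad B:=D\psi\circ\varphi.
\]
We first show that, uniformly for $\varphi$ near $\varphi_\bullet$, the matrices $A$ and $B$ are bounded on $M$ and satisfy
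\begin{equation}\label{mult}
\|wA\|_t+\|wB\|_t\le C\|w\|_t,\qquad w\in H^t(M,\R^m),\quad0\le t\le s-1,
\end{equation}
where $w$ is viewed as a row vector. For $A=P+D(\varphi-\id)$, and likewise for its transpose $A^\top$, this follows from (S1) and Lemma \ref{lem:product}, since $s-1>n/2$.

On $\R^n$ one has $B=A^{-1}$. In general, put $S:=A^\top A+I-P$. Then $v\cdot Sv=|Av|^2+|v-Pv|^2$. As $A(x)$ is injective on $T_xM$, the matrix $S(x)$ is positive definite. The range of $A(x)$ is $T_{\varphi(x)}M$, the range of $B(x)$ is $T_xM$, and $AB=P\circ\varphi$ by the chain rule. Hence $SB=A^\top(P\circ\varphi)=A^\top$, that is,
\[
B=S^{-1}A^\top.
\]
By Lemma \ref{lem:product}, $S-I=A^\top A-P$ belongs to $H^{s-1}$ and depends continuously on $\varphi$. By (S1) it is continuous on $M$, vanishes at infinity, and depends continuously on $\varphi$ in the uniform norm. So for all $\varphi$ near $\varphi_\bullet$ the values of $S$ lie in one compact set $\mathcal K$ of invertible matrices. Choose a matrix-valued $g\in C_c^\infty(\R^{m\times m})$ with $g(W-I)=W^{-1}$ for $W\in\mathcal K$. By Lemma \ref{lem:super},
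\[
S^{-1}-g(0)=g\circ(S-I)-g(0)
\]
is bounded in $H^{s-1}$, uniformly for $\varphi$ near $\varphi_\bullet$. The claims about $B$ now follow from (S1) and Lemma \ref{lem:product}.

In particular $D\varphi$ and $D\psi$ are uniformly bounded. Thus $\varphi$ and $\psi$ have uniformly bounded Jacobian determinants and Lipschitz constants. (On a closed manifold, the Riemannian and the Euclidean distance of nearby points are comparable.) A change of variables proves the proposition for $t=0$. For $0<t<1$ and $\theta\in\{\varphi,\psi\}$ it gives
\begin{align*}
\iint\frac{|u(\theta(x))-u(\theta(y))|^2}{|x-y|^{n+2t}}\,dx\,dy
&\le C\iint\frac{|u(\theta(x))-u(\theta(y))|^2}{|\theta(x)-\theta(y)|^{n+2t}}\,dx\,dy\\
&\le C\|u\|_t^2,
\end{align*}
so the proposition holds for these $t$ by (S2).

Finally let $1\le t\le s$ and assume the proposition for $t-1$. For $u\in C_c^\infty(M)$ the chain rule gives
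\[
D(u\circ\varphi)=(Du\circ\varphi)\,A,\qquad D(u\circ\psi)=(Du\;B)\circ\psi.
\]
By \eqref{mult} and the induction hypothesis, both right-hand sides have $H^{t-1}$-norm at most $C\|Du\|_{t-1}$. By (S3) we get $\|u\circ\varphi\|_t+\|u\circ\psi\|_t\le C\|u\|_t$. This extends to all $u\in H^t$ by density, since both operators are continuous on $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

\begin{Prop}\label{prop:comp}
For every integer $r\ge0$, composition is of class $C^r$ as a map
\[
H^{s+r}(M,\R^d)\times\Ds^s\to H^s(M,\R^d)
\]
and as a map $\Ds^{s+r}\times\Ds^s\to\Ds^s$.
\end{Prop}

\begin{proof}
For the first map we may take $d=1$. Apply Proposition \ref{prop:soft} with $\sigma=s$, $Y=M$, $E_k=H^{s+k}$, and $f_*=\id$, where $z\mapsto f_z$ is a local parametrization of $\Ds^s$. Its hypothesis holds by Proposition \ref{prop:main}. The claim for the second map then follows from
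\[
\varphi\circ\psi-\id=(\psi-\id)+(\varphi-\id)\circ\psi.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:inv}
For every integer $r\ge0$, the map $\inv:\Ds^{s+r}\to\Ds^s$ is well defined and of class $C^r$.
\end{Prop}

\begin{proof}
Let $r=0$. For $\varphi\in\Ds^s$, Proposition \ref{prop:main} shows that
\[
\varphi^{-1}-\id=(\id-\varphi)\circ\varphi^{-1}\in H^s(M,\R^m),
\]
so $\varphi^{-1}\in\Ds^s$. For $\varphi$ near $\varphi_\bullet$ the same proposition gives
\[
\|\varphi^{-1}-\varphi_\bullet^{-1}\|_s=\|(\id-\varphi_\bullet^{-1}\circ\varphi)\circ\varphi^{-1}\|_s\le C\|\id-\varphi_\bullet^{-1}\circ\varphi\|_s.
\]
By Proposition \ref{prop:comp} the right-hand side tends to $0$ as $\varphi\to\varphi_\bullet$.

Let $r\ge1$. By Proposition \ref{prop:comp}, $F(\varphi,\psi):=\varphi\circ\psi$ is a $C^r$-map from $\Ds^{s+r}\times\Ds^s$ to $\Ds^s$. As point evaluations are continuous, its derivatives can be computed pointwise. At $\psi=\varphi^{-1}$ its partial derivative with respect to $\psi$ is thus
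\[
T_\psi\to T_{\id},\qquad V\mapsto(D\varphi\circ\psi)\,V.
\]
The case $r=0$, with $s+r$ in place of $s$, shows that $\psi\in\Ds^{s+r}$. Hence $D\psi-P\in H^s$, and by Lemma \ref{lem:product} the map $V\mapsto(D\psi)V$ is bounded from $T_{\id}$ to $T_\psi$. By the chain rule it is the inverse of the partial derivative. By the implicit function theorem \cite[Chapter I]{Lang}, the equation $F(\varphi,\psi)=\id$ has a local solution $\varphi\mapsto\psi$ of class $C^r$ near every point of $\Ds^{s+r}$. This solution can only be $\inv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
This is the case $M=\R^n$ of Propositions \ref{prop:comp} and \ref{prop:inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Item (ii) is Proposition \ref{prop:inv}. For item (i), embed $N$ into some $\R^d$. By Proposition \ref{prop:structure}(ii) and Proposition \ref{prop:comp}, $\mu$ is of class $C^r$ as a map into $H^s(M,\R^d)$. By Proposition \ref{prop:structure}(i) its values lie in $H^s(M,N)$, and Proposition \ref{prop:structure}(iii) completes the proof.
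\end{proof}

\section{Differentiable structure of $H^\sigma(M,N)$}\label{sec4}

It remains to prove Proposition \ref{prop:structure}. We use only Section \ref{sec2} and the following consequence of partitions of unity. A smooth map defined on an open subset $O$ of a submanifold of a Euclidean space agrees, near any given compact subset of $O$, with the restriction of a $C_c^\infty$-map on the ambient space.

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Being of class $H^\sigma$ is a local property. By the extension property just stated, Corollary \ref{cor:left}, and a cut-off on $M$, it is preserved under left composition with smooth maps. Applied to the charts of $N$ and to their inverses, this proves the equality of sets in (i). Applied to $TN\subseteq\R^{2d}$, it shows that $T_f$ is the space of $H^\sigma$ vector fields along $f$. We give $T_f$ the norm of $H^\sigma(M,\R^d)$. By the closed graph theorem, any other complete norm for which point evaluations are continuous is equivalent to it.

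Fix a Riemannian metric on $N$. The map $(p,v)\mapsto(p,\exp_pv)$ is a diffeomorphism from a neighborhood of the zero section of $TN$ onto a neighborhood of the diagonal of $N\times N$. Write its inverse as $(p,q)\mapsto(p,\log_pq)$. Given $f\in H^\sigma(M,N)$, choose $e,\lambda\in C_c^\infty(\R^{2d},\R^d)$ such that
\begin{align*}
e(p,v)&=\exp_pv&&\text{for $(p,v)\in TN$ near }\{(y,0)\,|\,y\in f(M)\},\\
\lambda(p,q)&=\log_pq&&\text{for $(p,q)\in N\times N$ near }\{(y,y)\,|\,y\in f(M)\}.
\end{align*}
By Corollary \ref{cor:left},
\[
\mathcal E_f(V):=e\circ(f,V)\quad\text{and}\quad\Lambda_f(h):=\lambda\circ(f,h)
\]
define smooth maps of $H^\sigma(M,\R^d)$ into itself. Since the $H^\sigma$-norm controls the uniform norm, they restrict to mutually inverse homeomorphisms between a neighborhood of $0$ in $T_f$ and a neighborhood of $f$ in $H^\sigma(M,N)$, taken with the induced topology. The restriction of $\mathcal E_f$ is precisely the chart $V\mapsto\exp_fV$. This completes the proof of (i). It also shows that the transition maps are smooth, as they are restrictions of the maps $\Lambda_{f'}\circ\mathcal E_f$.

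In the chart at $f$, the inclusion into $H^\sigma(M,\R^d)$ is the smooth map $\mathcal E_f|_{T_f}$. Its differential at $0$ is the inclusion of $T_f$, because $d_0\exp_p$ is the identity. This proves (ii).

Finally, let $\Phi$ take values in $H^\sigma(M,N)$ and be of class $C^r$ as a map into $H^\sigma(M,\R^d)$. Near a point where $\Phi$ has the value $f$, its expression in the chart at $f$ is $\Lambda_f\circ\Phi$. This is a $C^r$-map with values in the closed subspace $T_f$, which proves (iii).
\end{proof}

\end{document}
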